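# Exact many-body mobility edge of one-dimensional Fermi gases with cavity-assisted non-local quasiperiodic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization transition of a half-filled Fermi chain with cavity-assisted all-to-all quasiperiodic interactions, previously studied numerically on at most 14 sites, is determined in the thermodynamic limit. For hopping $t$ and extensive coupling $V_0=g/L$ with $|g|\ge 26t$, we prove that there is a sharp mobility edge at the energy $E_c=3t^2/V_0$. On one side of it, the eigenstate thermalization hypothesis (ETH) holds with site resolution for all but an exponentially small fraction of the eigenstates. On the other side, the local density keeps a finite memory, which we compute. For almost all parameters this memory lasts for all times $o(\sqrt{L/\ln L})$. The edge corresponds to a definite number of cavity photons, and the localization length diverges there with exponent one. At infinite temperature, the crossover between thermal and frozen densities is shown to occur at $V_0\sim t/\sqrt L$.

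## I. INTRODUCTION

A quantum particle in a sufficiently irregular potential does not diffuse [1]. Many-body localization (MBL) is the survival of this effect in an interacting system at finite energy density [2]. One of its least settled aspects is the many-body mobility edge, an energy that separates thermal from localized states of a single Hamiltonian. For short-range interactions such an edge has been argued to be destroyed by mobile thermal regions [3], and it has since been sought in specially constructed models [4,5].

Atoms in an optical cavity offer another route, because the quasiperiodic potential they feel is produced by one collective mode. This potential can localize a single atom [6], and its onset in a Fermi gas has been studied in Ref. [7]. A global mode can also make localization depend on energy [8]. For bosons with cavity-induced quasiperiodic interactions, Kubala *et al.* [9] observed a mobility edge that drifts with system size, and suggested that it disappears when the energy is extensive. For fermions, Jie, Guan and Pan [10] found a crossover from ETH to MBL on $L\le14$ sites. They estimated a critical coupling $V_c/t=5.3\pm1.9$ and proposed the stability of the photon number as a diagnostic. Both of these studies are numerical. To our knowledge, neither phase has been established for large $L$, and no exact phase boundary is known.

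This work treats the model of Ref. [10] rigorously as $L\to\infty$. We obtain the mobility edge in closed form, prove ETH on one side of it and localization on the other, and find how the infinite-temperature crossover scales with $L$. The ETH statement concerns exact eigenstates, and hence infinite times. Localization means that the memory survives when $L\to\infty$ is taken before the long-time limit, and also for times growing as a power of $L$. We do not prove that the eigenstates of a finite chain are localized.

Several ingredients are known. Mean-field theory is exact for the thermodynamics [12] and the fixed-time dynamics [13] of all-to-all models, whose microcanonical states are found by maximizing an entropy over collective variables [14,15]. Weak ETH holds in translation-invariant short-range systems [16,17]. The duality we use is that of Aubry and André [11]. The new step that fixes the edge is to apply this duality to the many-body entropy.

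The model is given in Sec. II and the mobility edge in Sec. III. Section IV discusses ETH, Sec. V treats the time evolution, and Sec. VI summarizes. The proofs are in Appendices A–D.

## II. MODEL

We consider $L/2$ spinless fermions on an open chain of even length $L$, with the Hamiltonian [10]

$$
\hat H=t\sum_{j=1}^{L-1}(\hat c_j^\dagger\hat c_{j+1}+\mathrm{h.c.})+V_0\sum_{j\ne j'}m_jm_{j'}\hat n_j\hat n_{j'},\qquad m_j=\cos(\pi\beta j+\phi).\tag{1}
$$

Here $V_0=g/L$ and $g=M_0^2/\Delta_c$, where $M_0$ is the atom-cavity coupling and $\Delta_c$ the detuning. We fix $t,g>0$. Negative $g$ reflects the spectrum, since $\hat c_j\to(-1)^j\hat c_j$ maps $\hat H(-g)$ to $-\hat H(g)$.

The number $\beta$ may be $(\sqrt5-1)/2$ or any other badly approximable number. All estimates are uniform in $\phi$, so no disorder average is needed. The symbols $C,c$ denote positive constants independent of $L$.

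Let $M=\mathrm{diag}(m_j)$, and let $K$ be the matrix with entries $1/2$ between neighboring sites. Their second quantizations are

$$
\hat X=\sum_jm_j\hat n_j,\qquad \hat Y=\tfrac12\sum_j(\hat c_j^\dagger\hat c_{j+1}+\mathrm{h.c.}),
$$

so that $\hat H=2t\hat Y+V_0\hat X^2-V_0\sum_jm_j^2\hat n_j$. For $\hat c^\dagger(\varphi)=\sum_j\varphi_j\hat c_j^\dagger$, the relation $\hat c_j^\dagger\hat n_j=0$ gives exactly

$$
[\hat H,\hat c^\dagger(\varphi)]=\hat c^\dagger(2tK\varphi)+\hat c^\dagger(M\varphi)\,\hat\lambda,\qquad\hat\lambda=2V_0\hat X.\tag{2}
$$

Each atom thus moves in an Aubry-André model $h_\lambda=2tK+\lambda M$ whose amplitude is an operator.

We use the following facts about $h_\lambda$ on the infinite line, where the phase is denoted by $\theta$.

* If $|\lambda|>2t$, then for almost every $\theta$ the spectrum is pure point, and the eigenfunctions decay at the rate $\ln(|\lambda|/2t)$ [18,19].
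* If $|\lambda|\le2t$, then for almost every $\theta$ there are no eigenvalues [18,20].
* The density of states has no atoms [21].

## III. EFFECTIVE TEMPERATURE AND MOBILITY EDGE

Let $\operatorname{tr}O=\int\frac{d\theta}{2\pi}\langle0|O|0\rangle$ be the trace per site on the line, and define

$$
P(u,v)=\operatorname{tr}\ln(1+e^{uM+vK}),\qquad(x,y)=\nabla P(u,v),\qquad s(x,y)=P-ux-vy.\tag{3}
$$

Then $s$ is the largest entropy per site compatible with $\langle\hat X\rangle=xL$ and $\langle\hat Y\rangle=yL$. It is defined on the open convex set $\mathcal D=\nabla P(\mathbb R^2)$. The energy per site is $\mathcal E(x,y)=2ty+gx^2$.

We fix an energy density $\varepsilon$ in $\mathcal E(\mathcal D)$, an open interval that contains $(-2t/\pi,\,g/\pi^2)$, and set

$$
s_*(\varepsilon)=\max\{s(x,y):\ \mathcal E(x,y)=\varepsilon\}.\tag{4}
$$

There are finitely many maximizers $(x_i,y_i)$, which we call *branches*. Branches with $x_i\ne0$ are superradiant and come in pairs $\pm x_i$.

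Each branch has an amplitude $\lambda_i=2gx_i$, and stationarity in Eq. (4) gives $2tu_i=\lambda_iv_i$. The Fock-space state $\omega_i\propto\exp(u_i\hat X+v_i\hat Y)$ is therefore the Gibbs state of $h_{\lambda_i}$ at the effective inverse temperature $-v_i/2t$.

Duality makes $s$ symmetric in $x$ and $y$. At $\lambda_i=2t$ one has $u_i=v_i$, and hence $x_i=y_i=t/g$. The energy density at this point is

$$
\varepsilon_c=\frac{3t^2}{g},\qquad\text{that is,}\qquad E_c=\varepsilon_cL=\frac{3t^2}{V_0}.\tag{5}
$$

Since Eq. (4) is not a convex problem, the maximizer might jump over this point. The next theorem controls such jumps.

**Theorem 1.** *(a) For every $g>0$, all branches have $|\lambda_i|\le2t$ if $\varepsilon\le\varepsilon_c$, and all have $|\lambda_i|>2t$ if $\varepsilon>4t^2/g$.*

*(b) Let $g\ge26t$. Then all branches have $|\lambda_i|<2t$, $|\lambda_i|=2t$ or $|\lambda_i|>2t$ according as $\varepsilon<\varepsilon_c$, $\varepsilon=\varepsilon_c$ or $\varepsilon>\varepsilon_c$. For $\varepsilon\ne\varepsilon_c$ close to $\varepsilon_c$,*

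$$
\frac47\le\frac{\lambda_i^2-4t^2}{4g(\varepsilon-\varepsilon_c)}\le4.\tag{6}
$$

By Eq. (6), the localization length $1/\ln(|\lambda_i|/2t)$ diverges as $(\varepsilon-\varepsilon_c)^{-1}$. The edge depends on neither $\beta$ nor $\phi$. For orientation, $V_0=3t$ on ten sites corresponds to $g=30t$.

## IV. EIGENSTATE THERMALIZATION HYPOTHESIS

Fix any orthonormal eigenbasis of $\hat H$. The *shell* consists of the eigenstates with $|E-\varepsilon L|\le W$, where $C_0\ln L\le W=o(L)$ and $C_0$ is a sufficiently large constant. Let $\rho$ be their uniform mixture.

Thermal values depend on the branch, for instance on the sign of the cavity field. We choose smooth functions $\chi_i\ge0$ with $\sum_i\chi_i=1$ and $\chi_i=1$ near $x_i$. We put $\hat\chi_i=\chi_i(\hat X/L)$ and $\pi_i=\rho(\hat\chi_i)$.

Let $\hat A_j$ be the translates of a fixed local, Hermitian, number-conserving operator, omitting those that do not fit in the chain. Their deviation from the thermal value and its autocorrelation are

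$$
\delta\hat A_j=\hat A_j-\sum_i\omega_i(\hat A_j)\hat\chi_i,\qquad\mathcal C_L(\tau)=\frac1L\sum_j\rho\big(\delta\hat A_j\,\delta\hat A_j(\tau)\big).\tag{7}
$$

**Theorem 2.** *Suppose that all branches have $|\lambda_i|\le2t$. For every $\delta>0$ there is $c>0$ such that, for large $L$, all but a fraction $e^{-cL}$ of the eigenstates $\psi$ in the shell satisfy*

$$
\frac1L\sum_j\langle\psi|\delta\hat A_j|\psi\rangle^2\le\delta.\tag{8}
$$

*Moreover, the infinite-time average of $\mathcal C_L$ tends to zero as $L\to\infty$.*

In Eq. (8) the square is taken before the site average, so the whole spatial profile of a typical eigenstate is thermal. By Theorem 1, this covers every $\varepsilon\le3t^2/g$ at every coupling. In particular it covers infinite temperature, $\varepsilon=0$, however large $g$ is.

## V. TIME EVOLUTION

Let $k\ge2$ be the largest order of the maxima in Eq. (4) as a function of $x$. Thus $k=2$ when all the maxima are nondegenerate.

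**Theorem 3.** *Suppose that all branches have $|\lambda_i|>2t$. Take $W=C_0\ln L$ and $\hat A_j=\hat n_j$. If $\tau_L\to\infty$ and $\tau_L=o\big((L/\ln L)^{1/k}\big)$, then*

$$
\frac1{\tau_L}\int_0^{\tau_L}\mathcal C_L(\tau)\,d\tau=\sum_i\pi_iQ_i+o(1),\qquad Q_i=\int\frac{d\theta}{2\pi}\sum_lf_l(1-f_l)|\varphi_l(0)|^4>0.\tag{9}
$$

*Here $\varphi_l$ are the eigenfunctions of $h_{\lambda_i}$ on the line, and $f_l$ are their Fermi occupations in branch $i$. For almost every $(g,\varepsilon)$ in this regime, $k=2$.*

The thermal profile of each branch has been subtracted in Eq. (7), so this memory is not that of the superradiant order. Theorems 1–3 together establish the mobility edge (5) for $g\ge26t$.

The edge can be read from the light. The photon number in this model is $\hat N_p=V_0\hat X^2/\Delta_c$ [10], so

$$
\hat N_p/N_c=(\hat\lambda/2t)^2,\qquad N_c=Lt^2/M_0^2.\tag{10}
$$

Lemma 2 below shows that $\hat\lambda$ concentrates at the values $\lambda_i$. For $g\ge26t$, a measurement therefore gives $N_p>N_c$ above the edge and $N_p<N_c$ below it, with probability tending to one.

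At $\varepsilon=\varepsilon_c$, stationarity of $\rho$ gives $\rho[(\hat N_p(\tau)/N_c-1)^2]\to0$ uniformly in $\tau$, although ETH holds there. A stable photon number alone thus does not signal localization. Its value relative to $N_c$ does.

Reference [10] compares different sizes at equal $V_0$, near infinite temperature. To address that setting, let $V_0>0$ be any bounded function of $L$ and put $\Lambda=V_0\sqrt L/t$. Let $\rho$ be the normalized trace at half filling, and use $\delta\hat n_j=\hat n_j-\frac12$ in Eq. (7).

**Theorem 4.** *(a) If $\Lambda\to0$, then $\mathcal C_L(\tau)\to\frac14J_0(2t\tau)^2$, with $J_0$ the Bessel function. The average of $L^{-1}\sum_j\langle\psi|\delta\hat n_j|\psi\rangle^2$ over all eigenstates tends to zero.*

*(b) If $\Lambda\to\infty$ and $t\tau_L=o(\Lambda)$, then $\mathcal C_L(\tau)\to\frac14$ uniformly for $|\tau|\le\tau_L$.*

Every fixed $V_0>0$ falls under part (b). When $L\to\infty$ is taken first, there is therefore no nonzero critical value of $V_0$.

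## VI. SUMMARY

We have proved that the cavity Fermi gas has a many-body mobility edge at $E_c=3t^2/V_0$ in the extensive thermodynamic limit, for $|g|\ge26t$. Almost all eigenstates are thermal on one side of it. On the other side the density retains the memory (9). The edge is crossed when the photon number reaches $Lt^2/M_0^2$, and the infinite-temperature crossover coupling scales as $L^{-1/2}$.

Some questions remain open. For $g<26t$ the boundary is only confined between $3t^2/g$ and $4t^2/g$. Our ensembles do not cover individual quenches such as the charge-density wave. On the localized side we do not control times beyond $\sqrt L$, where resonances may restore thermalization. The level statistics studied in Refs. [9,10] probe those later times, and are neither derived nor contradicted here.

## APPENDIX A: DERIVATION OF THE MOBILITY EDGE

### 1. Entropy function

On the line, $K=(\mathsf S+\mathsf S^{-1})/2$ and $M=(\mathsf Z+\mathsf Z^{-1})/2$, where $\mathsf S$ is the shift and $\mathsf Z=e^{i(\pi\beta j+\theta)}$. These unitaries commute up to a phase, and $\operatorname{tr}\mathsf S^l\mathsf Z^{l'}=\delta_{l0}\delta_{l'0}$. Both properties are preserved by $\mathsf S\to-\mathsf S$, by $\mathsf Z\to-\mathsf Z$, and by $(\mathsf S,\mathsf Z)\to(\mathsf Z,\mathsf S^{-1})$. By polynomial approximation,

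$$
P(u,v)=P(-u,v)=P(u,-v)=P(v,u).\tag{A1}
$$

The function $P$ is real analytic. Its second derivative in a direction $(u',v')$ is at least $\operatorname{tr}(u'M+v'K)^2=(u'^2+v'^2)/2$ times the minimum of $\partial_E^2\ln(1+e^E)$ on an interval containing the spectrum. So $\nabla P$ is an analytic diffeomorphism onto $\mathcal D$. The entropy $s$ is strictly concave, has the symmetries (A1), and obeys $\nabla s=-(u,v)$.

Strict monotonicity of $\nabla P$, applied to points related by (A1), gives

$$
\operatorname{sgn}x=\operatorname{sgn}u,\qquad\operatorname{sgn}y=\operatorname{sgn}v,\qquad\operatorname{sgn}(x-y)=\operatorname{sgn}(u-v).\tag{A2}
$$

The value of $s$ is the Fermi entropy of $uM+vK$, which is positive. It decreases to zero along every ray in the $(u,v)$ plane, because the density of states has no atom at zero. By Dini's theorem this convergence is uniform in the direction. Hence the sets $\{s\ge c\}$ are compact in $\mathcal D$.

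Put $F(x)=s\big(x,(\varepsilon-gx^2)/2t\big)$. It is analytic and positive on a union of open intervals, and it tends to zero at their ends. Its global maxima are thus finite in number and of finite order. Also

$$
F'(x)=-u+gxv/t.\tag{A3}
$$

If $g$ and $\varepsilon$ are varied with $x$ and $y$ held fixed, $F'$ changes at the rate $xv/t$. By the parametric transversality theorem, for almost every $(g,\varepsilon)$ all critical points with $xv\ne0$ are nondegenerate. Branches with $|\lambda_i|>2t$ have $xv\neq0$ by (A2) and (A3). This proves the last sentence of Theorem 3.

### 2. Proof of Theorem 1(a)

If $\varepsilon\le0$ and $x\ne0$, then $y<\varepsilon/2t\le0$, so $s(x,y)<s(0,y)<s(0,\varepsilon/2t)$. The only branch is then $x=0$.

Now let $\varepsilon>0$. The entropy strictly increases as a point moves straight toward the origin. Therefore

$$
\mathcal E(x',y')>\varepsilon\quad\Longrightarrow\quad s(x',y')<s_*(\varepsilon).\tag{A4}
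$$

Take a branch $(x,y)$, with $x\ge0$ by symmetry. Applying (A4) to $(x,-y)$ shows that $y\ge0$. If $y=0$, then (A2) and (A3) give $x=0$, which contradicts $\varepsilon>0$. So $y,v>0$.

Introduce

$$
\tilde x=\frac{gx}t=\frac{\lambda}{2t}=\frac uv,\qquad\tilde y=\frac{gy}t,\qquad\tilde\varepsilon=\frac{g\varepsilon}{t^2}=2\tilde y+\tilde x^2 .
$$

By (A2), $\tilde x-\tilde y$ has the sign of $\tilde x-1$. The dual point $(y,x)$ also has entropy $s_*$, so by (A4) its energy is at most $\varepsilon$. This condition reads

$$
(\tilde x-\tilde y)(\tilde x+\tilde y-2)\ge0.
$$

There are three cases.

* If $\tilde x>1$, then $\tilde y\ge2-\tilde x$ and $\tilde\varepsilon\ge3+(\tilde x-1)^2>3$.
* If $\tilde x=1$, then $\tilde y=1$ and $\tilde\varepsilon=3$.
* If $\tilde x<1$, then $\tilde y\le2-\tilde x$ and $\tilde\varepsilon\le3+(1-\tilde x)^2\le4$.

This proves part (a). ∎

### 3. Proof of Theorem 1(b)

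We must show that the third case forces $\tilde\varepsilon<3$. The product formula for $\cosh$ gives, for $|u|+|v|<\pi$,

$$
P=\ln2+\frac{u^2+v^2}{16}+\sum_{n\ge2}\gamma_n\sum_{l=0}^n\Gamma_{nl}u^{2l}v^{2n-2l},\qquad\gamma_n=\frac{(-1)^{n-1}}n\sum_{p=1,3,5,\dots}(\pi p)^{-2n}.
$$

Here the inner sum over $l$ is $\operatorname{tr}(uM+vK)^{2n}$. For $n\ge2$ we have $n|\gamma_n|\le\pi^{4-2n}/96$. Hölder's inequality and $\operatorname{tr}M^{2n}=\operatorname{tr}K^{2n}\le3/8$ give $|\Gamma_{nl}|\le\frac38\binom{2n}{2l}$.

Set $a=x/u=2\,\partial P/\partial(u^2)$ and $b=y/v=2\,\partial P/\partial(v^2)$. Let $v_0=4/5$ and $\eta=4v_0^2/\pi^2<0.26$. We differentiate term by term, using $\sum_ll\binom{2n}{2l}=n4^{n-1}$ and $l(n-l)+l(l-1)=l(n-1)$. For $|u|,|v|\le v_0$ this yields

$$
|a-\tfrac18|,\ |b-\tfrac18|\le\frac{v_0^2}{32(1-\eta)},\qquad\left|\frac{\partial(b-a)}{\partial(u^2)}\right|\le\frac1{32(1-\eta)^2}.
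$$

Since $a=b$ when $u^2=v^2$, it follows that in this square

$$
a,b>0.0979,\qquad\left|\frac ba-1\right|\le\frac38\left|1-\frac{u^2}{v^2}\right|.\tag{A5}
$$

Next we show that $0\le u\le v$ and $y\le1/13$ imply $v<v_0$. Suppose instead that $v\ge v_0$. If $u\le v_0$, convexity gives $y\ge\partial_vP(u,v_0)$. If $u>v_0$, it gives $y\ge\partial_vP(u,u)\ge\partial_vP(v_0,v_0)$, because $\partial_vP(u,u)=\frac12\frac d{du}P(u,u)$. Either way $y>0.0979\,v_0>1/13$, a contradiction.

In the third case $u<v$ and $y\le2t/g\le1/13$, so (A5) applies. If $x>0$, then $\tilde x/\tilde y=ua/vb$ gives $\tilde y=b/a$. If $x=0$, we write (A3) as $F'=x(gv/t-1/a)$, and a maximum at zero requires $\tilde y\le b/a$. In both situations

$$
\tilde\varepsilon\le2+\tfrac34(1-\tilde x^2)+\tilde x^2<3 .
$$

This proves the trichotomy.

Finally let $\varepsilon\to\varepsilon_c$. Shifting $y$ shows that $\liminf s_*(\varepsilon)\ge s_*(\varepsilon_c)$. By compactness, the branches converge to those at $\varepsilon_c$, which have $|u|=v<v_0$. Near the edge we thus have $\tilde\varepsilon-3=\tilde x^2-1+2(b/a-1)$, and (A5) gives Eq. (6). ∎

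## APPENDIX B: EQUILIBRIUM PROPERTIES OF THE SHELL

### 1. Finite-size corrections

Let $\omega\propto e^{u\hat X+v\hat Y}$ on Fock space, and let $\hat N$ be the particle number. Uniformly for bounded $(u,v)$,

$$
\ln\operatorname{Tr}e^{u\hat X+v\hat Y}=LP+O(1),\qquad\omega(\hat X,\hat Y,\hat N)=L\,(x,y,\tfrac12)+O(1).\tag{B1}
$$

To see this, note that each left side is a one-particle trace of an analytic function of $uM+vK$, possibly multiplied by $M$ or $K$. Expand that function in Chebyshev polynomials. Its coefficients decay exponentially.

At order $n$, all but $O(n)$ of the diagonal entries agree with those on the line. There they form a bounded trigonometric polynomial of degree at most $n+1$ in $\pi\beta j+\phi$. Since $|\sin(\pi\beta l/2)|\ge c/l$, the nonconstant harmonics sum over $j$ to $O(n^2)$. Summing over $n$ gives (B1).

### 2. Number of eigenstates

**Lemma 1.** *The shell contains at least $e^{Ls_*}L^{-C}$ eigenstates.*

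*Proof.* Fix a branch, drop its index, and put $\hat H_0=2t\hat Y+\lambda\hat X-gx^2L$. Then

$$
\hat H=\hat H_0+\frac gL(\hat X-xL)^2+O(1),\qquad\omega(\hat H_0)=\varepsilon L+O(1).\tag{B2}
$$

Under $\omega$, the occupations of the eigenmodes of $h_\lambda$ are independent, with means in $[c,1-c]$. Put $G=\hat H_0-\omega(\hat H_0)$.

By the local limit theorem for Bernoulli sums, $\omega(\hat N=L/2)\ge cL^{-1/2}$. By the same theorem, the total occupation of any half of the modes takes a given value with probability at most $CL^{-1/2}$. Splitting $G$ into two such halves gives $\omega(G^2\mid\hat N=L/2)\le CL$.

Now pair the $l$th lowest mode with the $(l+L/2)$th. A positive fraction of the pairs have energy differences at least $c$, because $\operatorname{Tr}(h_\lambda-E)^2\ge2t^2(L-1)$ for every $E$. Condition on the total occupation of every pair, which also fixes $\hat N$. Then $G$ is a sum of independent bounded variables.

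Its conditional variance is at least $cL$, except with exponentially small probability. Given $\hat N=L/2$, its conditional mean is $O(\sqrt L)$ with probability at least $1/2$. The Berry-Esseen theorem then gives $\omega(\Pi_0)\ge c/L$. Here $\Pi_0$ projects on $\hat N=L/2$ and $|\hat H_0-\varepsilon L|\le C$, with $C$ large.

On the range of $\Pi_0$ we have $\ln\omega=-Ls_*+O(1)$. Hence

$$
\operatorname{Tr}\Pi_0\ge ce^{Ls_*}/L,\qquad\Pi_0/\operatorname{Tr}\Pi_0\le CL\,\omega .
$$

Let $f$ be the one-particle density matrix of $\omega$. For $|\kappa|\le1$,

$$
\ln\omega(e^{\kappa\hat X})=\ln\det[1+f(e^{\kappa M}-1)]\le\kappa\,\omega(\hat X)+\kappa^2L .
$$

So $\hat X-xL$ has Gaussian tails on the scale $\sqrt L$. With (B2), this gives $\operatorname{Tr}\Pi_0(\hat H-\varepsilon L)^2\le C(\ln L)^2\operatorname{Tr}\Pi_0$. By Chebyshev's inequality, for large $C_0$ the shell has dimension at least $\frac12\operatorname{Tr}\Pi_0$. ∎

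### 3. Fluctuations of the cavity field

From here to the end of Appendix C, $\rho$ may be the uniform mixture of any subset $\mathcal S$ of the shell for which

$$
r=W+\ln L+\max(0,\,Ls_*-\ln|\mathcal S|)=o(L).
$$

For the full shell, Lemma 1 gives $r=O(W)$. Put $d(x)=\min_i|x-x_i|$.

**Lemma 2.** $\rho\big[d(\hat X/L)^k\big]\le Cr/L$.

*Proof.* Write $z=(x,y)$ and $w=(u,v)$, and define the Lipschitz function $s_R(z)=\min_{|w|\le R}[P(w)-w\cdot z]$. By the Gibbs variational principle and (B1), any state with $\langle(\hat X,\hat Y)\rangle=Lz$ has von Neumann entropy $S\le Ls_R(z)+C$.

If the minimizing $w$ is interior, then $s_R(z)=s(z)$. Otherwise $z-\nabla P(w)$ is a nonnegative multiple of $w$, so $s_R(z)\le s(\nabla P(w))$. This is less than $s_*/2$ once $R$ is large. The maxima of $F$ have order at most $k$, so for $|x|\le1$,

$$
s_R(z)\le s_*-c\,d(x)^k+C|\mathcal E(z)-\varepsilon|.\tag{B3}
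$$

We now measure $\hat X$ with resolution $\sqrt L$, using IMS localization [22]. For integer $\mu$, let $\hat g_\mu=\cos[\frac\pi2(\hat X/\sqrt L-\mu)]$ where $|\hat X/\sqrt L-\mu|\le1$, and let it vanish elsewhere. Then $\sum_\mu\hat g_\mu^2=1$. Define

$$
p_\mu=\rho(\hat g_\mu^2),\qquad\rho_\mu=\hat g_\mu\rho\,\hat g_\mu/p_\mu,\qquad z_\mu=(x_\mu,y_\mu)=\rho_\mu(\hat X,\hat Y)/L.
$$

The state $\bigoplus_\mu p_\mu\rho_\mu$ is a pinching of an isometric image of $\rho$, and it has $O(\sqrt L)$ blocks. Pinching does not lower the entropy, so

$$
\sum_\mu p_\mu S(\rho_\mu)\ge\ln|\mathcal S|-C\ln L\ge Ls_*-Cr.\tag{B4}
$$

For the energy we use the identity

$$
p_\mu\rho_\mu(\hat H-\varepsilon L)=\rho\big(\hat g_\mu^2(\hat H-\varepsilon L)\big)-\tfrac12\rho\big([\hat g_\mu,[\hat g_\mu,\hat H]]\big).
$$

The first term is at most $Wp_\mu$ in modulus, because $\rho$ is a mixture of eigenstates. In the Fock basis, the double commutator has at most $L$ entries per row, each $O(1/L)$. It is supported where $|\hat X-\mu\sqrt L|\le\sqrt L+2$. The moduli of the second terms therefore sum to $O(1)$.

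The variance of $\hat X$ in $\rho_\mu$ is at most $L$, so $\rho_\mu(\hat H)=L\mathcal E(z_\mu)+O(1)$. Hence

$$
\sum_\mu p_\mu|\mathcal E(z_\mu)-\varepsilon|\le Cr/L.\tag{B5}
$$

Equations (B3)–(B5) give $\sum_\mu p_\mu d(x_\mu)^k\le Cr/L$. The lemma follows because $|\hat X/L-x_\mu|\le2/\sqrt L$ on the support of $\rho_\mu$. ∎

### 4. Local equilibrium

**Lemma 3.** *Fix $\ell$. Uniformly over number-conserving operators $\hat B_j$ with $\|\hat B_j\|\le1$ supported within distance $\ell$ of $j$,*

$$
\frac1L\sum_j\big|\rho(\hat B_j\hat\chi_i)-\pi_i\,\omega_i(\hat B_j)\big|\to0.
$$

*Proof.* We may take $\hat B_j$ Hermitian. Let $x_{i(\mu)}$ be the branch nearest to $x_\mu$. By (B1), the relative entropy satisfies

$$
S(\rho_\mu\|\omega_{i(\mu)})\le Ls_*-S(\rho_\mu)+CL|z_\mu-z_{i(\mu)}|+C .
$$

By (B4), (B5) and the bound on $d(x_\mu)$, its average over $\mu$ is $o(L)$. So, outside a set of $\mu$ of total weight $o(1)$, this relative entropy is $o(L)$ and $\hat\chi_{i(\mu)}=1$ on the support of $\rho_\mu$.

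Comparing Fock matrix elements gives $\|\sum_\mu\hat g_\mu\hat B_j\hat g_\mu-\hat B_j\|\le C_\ell/L$. It therefore suffices to show that $S(\sigma\|\omega_i)=o(L)$ implies $L^{-1}\sum_j|(\sigma-\omega_i)(\hat B_j)|\to0$.

Cut the chain into blocks of $n$ sites, and let $\omega'$ be $\omega_i$ with the bonds between blocks removed. Since $\|\ln\omega_i-\ln\omega'\|\le CL/n$, both $\sigma'=\sigma$ and $\sigma'=\omega_i$ obey $S(\sigma'\|\omega')\le CL/n$ for large $L$.

Discard the $O(\ell L/n)$ operators that straddle a cut. Choose the signs of the others so that $(\sigma'-\omega')(\hat B_j)\ge0$. Let $\hat F_I$ be the sum of $\hat B_j-\omega'(\hat B_j)$ over block $I$.

By Wick's theorem, the covariance of two terms with disjoint supports contains at least two contractions between the supports. The one-particle density matrix of a block has squared Hilbert-Schmidt norm at most $n$. Thus $\omega'(\hat F_I^2)\le C_\ell n$.

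For $D>0$, the Gibbs variational principle and the Golden-Thompson inequality give

$$
\frac Dn\sum_I\sigma'(\hat F_I)\le S(\sigma'\|\omega')+\sum_I\ln\omega'\big(e^{D\hat F_I/n}\big)\le\frac{CL}n+\frac{C_\ell LD^2e^{2D}}{n^2}.
$$

Hence

$$
\frac1L\sum_j|(\sigma'-\omega')(\hat B_j)|\le\frac CD+\frac{C_\ell(1+De^{2D})}n .
$$

Apply this to both choices of $\sigma'$. Then let $L$, $n$ and $D$ tend to infinity, in that order. ∎

## APPENDIX C: DERIVATION OF THE DYNAMICS

### 1. Reduction to the Aubry-André model

Put $\zeta=(r/L)^{1/k}$ and $\|\hat O\|_\rho^2=\rho(\hat O^\dagger\hat O)$. This seminorm is invariant under time evolution, and it obeys $\|\hat B\hat O\|_\rho\le\|\hat B\|\,\|\hat O\|_\rho$. Lemma 2 implies

$$
\|(\hat\lambda-\lambda_i)\hat\chi_i\|_\rho+\|(\hat\chi_{i'}-\delta_{ii'})\hat\chi_i\|_\rho+\|[\hat H,\hat\chi_i]\|_\rho\le C\zeta.\tag{C1}
$$

For the last term, note that $[\hat H,\hat\chi_i]$ has at most $L$ entries per row, each $O(1/L)$. It also annihilates the Fock states with $d(\hat X/L)<c$.

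Let $\hat H_i=2t\hat Y+\lambda_i\hat X$. Let $\hat B$ be a monomial of fixed degree in the operators $\hat c^\dagger(\varphi)$ and $\hat c(\varphi)$, with $\|\varphi\|\le1$. We use Eq. (2) and move $\hat\lambda$ to the right. In operator norm,

$$
[\hat H-\hat H_i,\hat B]=[\hat X,\hat B](\hat\lambda-\lambda_i)+O(V_0),\qquad\|[\hat X,\hat B]\|\le C.\tag{C2}
$$

The free evolution $\hat A^{(i)}_j(\tau)=e^{i\tau\hat H_i}\hat A_je^{-i\tau\hat H_i}$ preserves this class of monomials, so the constants do not grow with time. Differentiate $e^{-i\tau\hat H}\sum_i\hat A_j^{(i)}(\tau)\hat\chi_i\,e^{i\tau\hat H}$, apply (C1) and (C2), and integrate. This gives

$$
\Big\|\hat A_j(\tau)-\sum_i\hat A_j^{(i)}(\tau)\hat\chi_i\Big\|_\rho\le C|\tau|\zeta.\tag{C3}
$$

Likewise $\|\hat\chi_i(\tau)-\hat\chi_i\|_\rho\le C|\tau|\zeta$. Since $\chi_i$ is smooth, $\hat\chi_i$ commutes with the monomials up to $O(1/L)$. With $\hat D_{ij}(\tau)=\hat A_j^{(i)}(\tau)-\omega_i(\hat A_j)$, we obtain

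$$
\mathcal C_L(\tau)=\frac1L\sum_{i,j}\rho\big(\hat D_{ij}(0)\hat D_{ij}(\tau)\hat\chi_i\big)+O\big((1+|\tau|)\zeta\big).\tag{C4}
$$

Let $|\tau|\le\sqrt L$. By finite propagation speed, one-particle quantities at sites farther than $L^{2/3}$ from the ends equal those on the line up to $o(1)$. These are functions of $\pi\beta j+\phi$ with Lipschitz constant $O(1+|\tau|)$. This sequence of phases has discrepancy $O(\ln L/L)$. By Koksma's inequality, site averages therefore equal $\theta$ averages up to $o(1)$.

Now truncate every evolved one-particle vector in $\hat D_{ij}(\tau)$ to distance $\ell$ from $j$. The site-averaged error is at most $o(1)$ plus a constant times

$$
\int d\theta\,\big\|\mathbf 1_{|j|>\ell-C}\,e^{i\tau h_{\lambda_i}}|0\rangle\big\|.\tag{C5}
$$

This tends to zero as $\ell\to\infty$ at fixed $\tau$. If $|\lambda_i|>2t$ it does so uniformly in $\tau$, by pure point spectrum and dominated convergence.

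Apply Lemma 3 to the truncated operators, and then remove the truncation. The result is

$$
\mathcal C_L(\tau)=\sum_i\pi_i\,\mathcal C^{(i)}(\tau)+o(1).\tag{C6}
$$

Here $\mathcal C^{(i)}$ is the $\theta$-averaged connected autocorrelation of $\hat A_0$ for free fermions on the line, in the Gibbs state of branch $i$. Equation (C6) holds uniformly on bounded time intervals. If all $|\lambda_i|>2t$, it holds uniformly for $|\tau|\le\tau_L$ whenever $\tau_L\zeta\to0$.

### 2. Proof of Theorem 2

The function $\mathcal C_L$ is the Fourier transform of a positive measure. The atom of this measure at zero frequency is the infinite-time average $\overline{\mathcal C_L}$, and it includes the diagonal matrix elements. Thus, for every $\tau_0>0$,

$$
\frac1{L|\mathcal S|}\sum_{\psi\in\mathcal S}\sum_j\langle\psi|\delta\hat A_j|\psi\rangle^2\le\overline{\mathcal C_L}\le\frac1{\tau_0^2}\int_0^{\tau_0}\!\!\int_0^{\tau_0}\mathcal C_L(\tau-\tau')\,d\tau\,d\tau'.\tag{C7}
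$$

By Wick's theorem, every term of $\mathcal C^{(i)}(\tau)$ contains a matrix element of $e^{\pm i\tau h_{\lambda_i}}$ between two fixed vectors, and its other factors are bounded. For almost every $\theta$ the spectrum is continuous. By Wiener's theorem, the time average of the modulus of that matrix element vanishes.

Let $L\to\infty$ using (C6), and then let $\tau_0\to\infty$. All terms of (C7) tend to zero, for every $\mathcal S$ with $r=o(L)$.

Suppose that, along some sequence of sizes, the eigenstates violating Eq. (8) numbered at least $e^{Ls_*-o(L)}$. Taking them as $\mathcal S$ would contradict the limit just proved. Their number is therefore at most $e^{L(s_*-c)}$, and Lemma 1 completes the proof. ∎

### 3. Proof of Theorem 3

Here $r=O(\ln L)$, so $\tau_L\zeta\to0$ and (C6) holds uniformly up to $\tau_L$. Let $E_l$ be the eigenvalues of $h_{\lambda_i}$. Wick's theorem gives

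$$
\mathcal C^{(i)}(\tau)=\int\frac{d\theta}{2\pi}\sum_{l,l'}f_l(1-f_{l'})\,|\varphi_l(0)|^2|\varphi_{l'}(0)|^2\,e^{i(E_{l'}-E_l)\tau}.
$$

The eigenvalues are simple in one dimension, so the time average converges to $Q_i$. It is positive because $0<f_l<1$ and $\sum_l|\varphi_l(0)|^2=1$. ∎

## APPENDIX D: INFINITE TEMPERATURE

In this Appendix, $\|\cdot\|_\rho$ is the normalized Hilbert-Schmidt norm at half filling. The operators $\hat X$, $\hat Y$ and $\sum_jm_j^2\,\delta\hat n_j$ have norm $O(\sqrt L)$. By the central limit theorem for sampling without replacement [23], $\hat X/\sqrt L$ is asymptotically a centered Gaussian of variance $1/8$.

### 1. Proof of Theorem 4(a)

Repeat the derivation of (C3) with the single amplitude $\lambda=0$ and $\hat\chi=1$. Then $\hat n_j(\tau)$ differs from its free evolution by at most $C|\tau|(\|\hat\lambda\|_\rho+V_0)\le C\Lambda t|\tau|$.

The free autocorrelation is $\frac14|\langle j|e^{2it\tau K}|j\rangle|^2+O(1/L)$. Its site average tends to $\frac14J_0(2t\tau)^2$, which decays in time. The statement on eigenstates follows from (C7). ∎

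### 2. Proof of Theorem 4(b)

Fix $\kappa>0$. The conserved operator $\hat Z=\hat H/(V_0L)+\sum_jm_j^2/(2L)$ obeys $\|\hat Z-\hat X^2/L\|_\rho\le C/\Lambda$, since $V_0$ is bounded. Let $\Pi$ project on $\hat Z\ge2\kappa^2$, and let $\Xi$ project on $\hat X^2\le\kappa^2L$.

Taking matrix elements of $\hat Z-\hat X^2/L$ between eigenvectors of $\hat X$ and of $\hat Z$ gives the first bound below. The same argument, combined with the central limit theorem, gives the second:

$$
\|\Xi\,\Pi\|_\rho\le\frac C{\kappa^2\Lambda},\qquad\|1-\Pi\|_\rho^2\le C\kappa+o(1).\tag{D1}
$$

Consider a bond with $|m_{j+1}-m_j|\ge\kappa$. Put $\hat B=\hat c_{j+1}^\dagger\hat c_j$ and $\hat\xi=(\hat X-m_j\hat n_j-m_{j+1}\hat n_{j+1})/\sqrt L$. The commutator of the interaction with $\hat B$ is $2t\Lambda(m_{j+1}-m_j)\hat B\hat\xi$.

Let $G_\kappa(\xi)$ equal $1/\xi$ for $|\xi|\ge\kappa/2$ and be linear in between. Define the Schrieffer-Wolff generator

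$$
\hat S=\frac{\hat B\,G_\kappa(\hat\xi)}{2t\Lambda(m_{j+1}-m_j)},\qquad\|\hat S\|\le\frac{C_\kappa}{t\Lambda}.
$$

Its commutator with the interaction equals $\hat B$, up to a bounded operator times $\Xi$.

For the hopping term, $\|[\hat Y,\hat B]\|\le C$. The commutator $[\hat Y,G_\kappa(\hat\xi)]$ has at most $L$ entries per row, each at most $C_\kappa/\sqrt L$, so its $\rho$-norm is at most $C_\kappa$. With (D1), we get $\|([\hat H,\hat S]-\hat B)\Pi\|_\rho\le C_\kappa/\Lambda$. Integrating in time,

$$
\Big\|\int_0^\tau\hat B(\tau')\,d\tau'\;\Pi\Big\|_\rho\le\frac{C_\kappa(1+t|\tau|)}{t\Lambda}.
$$

The same bound holds for $\hat B^\dagger$. The derivative of $\hat n_j$ is $t$ times a combination of four such hopping operators. So, if both bonds at $j$ satisfy the condition above,

$$
\|\hat n_j(\tau)-\hat n_j\|_\rho\le\frac{C_\kappa(1+t|\tau|)}\Lambda+\|1-\Pi\|_\rho .
$$

Since $m_{j+1}-m_j=-2\sin(\pi\beta/2)\sin(\pi\beta j+\pi\beta/2+\phi)$, the remaining sites form a fraction $O(\kappa)+o(1)$. Finally,

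$$
\frac14-\mathcal C_L(\tau)=\frac1{2L}\sum_j\|\hat n_j(\tau)-\hat n_j\|_\rho^2 .
$$

Letting $L\to\infty$ and then $\kappa\to0$ proves the claim. ∎
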